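\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\var}{Var}

\theoremstyle{definition}
\newtheorem{prob}{Problem}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Variance-entropy comparison by size biasing]{The sharp variance-entropy comparison for gamma sums by size biasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartczak, Nayar and Zwara proved that, for $n\geq 1/\alpha$, a nonnegative linear combination of $n$ independent Gamma$(\alpha)$ random variables with prescribed variance has the largest entropy exactly when its coefficients are equal. We give a short elementary proof of this theorem, including the equality case. After Gibbs' inequality, all that remains is the sign of one derivative, and the identity $xg_\alpha(x)=\alpha g_{\alpha+1}(x)$ for gamma densities makes this sign visible pointwise. The proof uses no crossings of densities, integral transforms or majorization.
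\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $h(X)=-\int f\ln f$ denote the differential entropy of a random variable $X$ with density $f$. If $G$ is Gaussian with the mean and variance of $X$, then $h(G)-h(X)$ is the relative entropy of $X$ with respect to $G$. Among random variables of a given variance, larger entropy therefore means being closer to Gaussian.

Artstein, Ball, Barthe and Naor \cite{ABBN04} proved that the entropy of a normalized sum of i.i.d.\ random variables does not decrease as summands are added. One can also keep the number of summands fixed and vary their weights.

\begin{prob}\label{prob:general}
Let $X_1,\ldots,X_n$ be i.i.d.\ and square integrable. Which unit vectors $(d_1,\ldots,d_n)$ with nonnegative coordinates give the largest value of $h(\sum_{i=1}^n d_iX_i)$?
\end{prob}

We write $\sim$ for equality in law, and Gamma$(\alpha)$ for the law with density
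\[
g_\alpha(x)=\Gamma(\alpha)^{-1}x^{\alpha-1}e^{-x},\qquad x>0.
\]
Its mean and variance are both $\alpha$, and $g_\alpha*g_\beta=g_{\alpha+\beta}$. We also use the rule $h(\lambda X+s)=h(X)+\ln\lambda$ for $\lambda>0$ and $s\in\R$.

The purpose of this note is to give a simpler proof of the following answer to Problem \ref{prob:general}.

\begin{thm}[Bartczak, Nayar and Zwara \cite{BNZ21}]\label{thm:main}
Fix $\alpha>0$ and an integer $n\geq 1/\alpha$, and let $X_1,\ldots,X_n$ be independent with law Gamma$(\alpha)$. If $d_1,\ldots,d_n\geq0$ and $\sum_{i=1}^n d_i^2=1$, then
\[
h\left(\sum_{i=1}^n d_iX_i\right)\leq h\left(\frac1{\sqrt n}\sum_{i=1}^n X_i\right).
\]
The two sides are equal exactly when every $d_i$ equals $1/\sqrt n$.
\end{thm}

\noindent As in the earlier proofs, Gibbs' inequality reduces the theorem to a comparison of logarithmic moments. We prove that comparison directly: as the squared weights move along a segment away from the equal ones, the derivative of the logarithmic moment is the expectation of a nonnegative random variable.

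The original proof in \cite{BNZ21} counts the sign changes of a difference of two densities. Chasapis, Singh and Tkocz \cite{CST22} later found a much shorter proof of the inequality, based on a Schur-concavity theorem for completely monotone functions. Theirs is the simplest earlier proof known to us, and the closest to the present one. Outside the gamma family, equal weights are known to be optimal in Problem \ref{prob:general} for Gaussian mixtures \cite{ENT18}, and the same conclusion for uniform summands has recently been announced, see \cite{Ky26}.

The case $\alpha=1/2$ gives the application that motivated \cite{BNZ21}.

\begin{cor}[\cite{BNZ21}]\label{cor:forms}
Let $A\neq0$ be a positive semi-definite $n\times n$ matrix, let $G_n$ be a standard Gaussian vector in $\R^n$, and put $X_A=\langle AG_n,G_n\rangle$. Then
\[
h(X_A)\leq h\left(|G_n|^2\right)+\frac12\ln\frac{\var(X_A)}{2n},
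\]
and equality holds exactly for the positive multiples of the identity matrix.
\end{cor}

Section \ref{sec:cor} recalls how the corollary is deduced. Section \ref{sec:tools} contains the two standard facts that we need, and Section \ref{sec:proof} contains the proof of the theorem. In Section \ref{sec:diss} we compare it with the earlier proofs and observe that the assumption $n\geq1/\alpha$ can be dropped.

\section{Proof of Corollary \ref{cor:forms}}\label{sec:cor}

For $n=1$ both sides are equal, so let $n\geq2$. Let $\lambda=(\lambda_1,\ldots,\lambda_n)$ be the vector of eigenvalues of $A$ and $|\lambda|$ its Euclidean norm. By rotation invariance, $X_A\sim2\sum_i\lambda_iX_i$ and $|G_n|^2\sim2\sum_iX_i$, where the $X_i$ are independent with law Gamma$(1/2)$. In particular $\var(X_A)=2|\lambda|^2$. Theorem \ref{thm:main} with $d_i=\lambda_i/|\lambda|$ gives $h(X_A)\leq h(|G_n|^2)+\ln(|\lambda|/\sqrt n)$, with equality exactly when all eigenvalues coincide. \qed

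\section{Gibbs' inequality and size biasing}\label{sec:tools}

The first fact is Gibbs' inequality with a gamma reference density.

\begin{lemma}\label{lem:gibbs}
Let $k>0$ and let $U>0$ be a random variable with a density, such that $U$ and $\ln U$ are integrable. Then
\[
h(U)\leq\ln\Gamma(k)+\E U-(k-1)\E\ln U,
\]
with equality if and only if $U\sim\text{Gamma}(k)$.
\end{lemma}

\begin{proof}
Let $p$ be the density of $U$. The right-hand side is $-\int p\ln g_k$. On the set $\{p>0\}$ we have $p\ln(g_k/p)\leq g_k-p$, with equality only where $p=g_k$. Integrate over this set.
\end{proof}

The second fact says that size biasing a gamma variable amounts to adding an independent exponential variable.

\begin{lemma}\label{lem:bias}
If $X\sim\text{Gamma}(\alpha)$ and $Z\sim\text{Gamma}(1)$ are independent, then $\E[Xf(X)]=\alpha\,\E f(X+Z)$ for every measurable $f\geq0$.
\end{lemma}

\begin{proof}
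We have $xg_\alpha(x)=\alpha g_{\alpha+1}(x)$, and $g_{\alpha+1}$ is the density of $X+Z$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We assume that the $d_i$ are not all equal and prove the strict inequality. Put $k=n\alpha\geq1$ and $a_i=nd_i^2$, so that $\sum_i(1-a_i)=0$. For $t\in[0,1]$ define
\[
w_i=w_i(t)=\sqrt{1-t+ta_i},\qquad S_t=k+\sum_{i=1}^nw_i(X_i-\alpha).
\]
Then $\E S_t=k$, the variable $S_0=\sum_iX_i$ has law Gamma$(k)$, and $S_1$ is a translate of $\sqrt n\sum_id_iX_i$. Also $S_t=c(t)+\sum_iw_iX_i$, where $c(t)=\alpha(n-\sum_iw_i)$. Since $\sum_iw_i^2=n$ and the $w_i$ are not all equal for $t>0$, the Cauchy--Schwarz inequality gives $c(t)>0$ for $t>0$.

\begin{lemma}\label{lem:log}
The function $F(t)=\E\ln S_t$ is finite and nondecreasing on $[0,1]$.
\end{lemma}

\begin{proof}
Choose $j$ with $a_j\geq1$. Then $X_j\leq S_t\leq k+\sqrt n\,S_0$, so $F$ is finite and, by dominated convergence, continuous on $[0,1]$. On compact subsets of $(0,1)$ the numbers $c(t)$ and $w_i(t)$ stay away from zero, so $|\partial_t\ln S_t|$ is at most a constant times $S_0+k$. Hence for $0<t<1$ we may differentiate under the expectation:
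\[
F'(t)=\sum_{i=1}^n\frac{a_i-1}{2w_i}\,\E\frac{X_i-\alpha}{S_t}.
\]
Let $Z\sim\text{Gamma}(1)$ be independent of $X_1,\ldots,X_n$. Lemma \ref{lem:bias}, applied to $X_i$ with the other variables fixed, gives
\[
\E\frac{X_i-\alpha}{S_t}=\alpha\,\E\left[\frac1{S_t+w_iZ}-\frac1{S_t}\right]=-\alpha w_i\,\E\frac{Z}{S_t(S_t+w_iZ)}.
\]
Therefore
\begin{equation}\label{eq:key}
F'(t)=\frac\alpha2\,\E\left[\frac Z{S_t}\sum_{i=1}^n\frac{1-a_i}{S_t+w_iZ}\right]
\geq\frac\alpha2\,\E\left[\frac Z{S_t}\sum_{i=1}^n\frac{1-a_i}{S_t+Z}\right]=0.
\end{equation}
The inequality holds term by term, because $w_i\leq1$ when $1-a_i\geq0$, and $w_i\geq1$ when $1-a_i\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $S_1\geq c(1)>0$, the law of $S_1$ is not Gamma$(k)$. By Lemmas \ref{lem:gibbs} and \ref{lem:log}, and since $k\geq1$,
\[
h(S_1)<\ln\Gamma(k)+k-(k-1)F(1)\leq\ln\Gamma(k)+k-(k-1)F(0)=h(S_0).
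\]
Subtracting $\ln\sqrt n$ gives $h(\sum_id_iX_i)<h(n^{-1/2}\sum_iX_i)$.
\end{proof}

\section{Further discussion}\label{sec:diss}

\subsection{Relation to the earlier proofs}
The reduction to $\E\ln S_1\geq\E\ln S_0$, by centering and Gibbs' inequality, is taken from \cite{BNZ21} and is also used in \cite{CST22}. Gibbs' inequality had been applied to weighted sums in this way in \cite{Y08,ENT18}. The three proofs differ in how they compare the logarithmic moments.

In \cite{BNZ21} the problem is reduced to $\alpha\leq1/2$ and then, by compactness, to equalizing two weights. The two resulting densities are computed and shown to cross exactly three times, and the logarithm is interpolated by a quadratic at the crossing points.

The argument of \cite{CST22} has four steps.
\begin{enumerate}
\item The Laplace transform of the centered sum is computed, and the Schur--Ostrowski criterion shows that it is Schur-concave in the squared weights.
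\item This is transferred to completely monotone functions through their representation as mixtures of exponentials.
\item The function $-\ln x$, which is not completely monotone, is reached as the limit of $(x^{-q}-1)/q$ as $q\to0^+$.
\item Gibbs' inequality is applied with an enlarged shift, which is removed by a second limit.
\end{enumerate}
This gives a Schur comparison that is of independent interest, but is more than Theorem \ref{thm:main} requires. The equality case is not discussed there.

Lemma \ref{lem:log} replaces these steps by one differentiation of the logarithmic moment itself. Its only comparison, in \eqref{eq:key}, is the monotonicity of $1/x$, which plays the part of the derivative test in \cite[Lemma 8]{CST22}. Zero weights, the boundary case $n\alpha=1$ and the equality case need no separate treatment.

\subsection{Origin of the ingredients}
Lemma \ref{lem:bias} is classical; see the survey \cite{AGK19}. Expressing the derivative in a weight through an additional exponential summand is familiar from work on tail probabilities of gamma sums \cite{BDHP87,SB03,RS15}. Under a variance constraint, related computations were made by Hallman \cite{H24} for tails and by Brazitikos, Tang and Tkocz \cite{BTT26} for moments. Section 4.1 of the latter paper records Lemma \ref{lem:bias} for this purpose. Interpolating the variances linearly is the usual device in Gaussian comparison inequalities. What we add is the observation that, for the logarithm of the recentered sum, these ingredients produce the pointwise inequality in \eqref{eq:key}.

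\subsection{The range $n<1/\alpha$}
Theorem \ref{thm:main} remains true when $k=n\alpha<1$, and no interpolation is needed. As in \cite[Corollary 4]{CST22}, which treats R\'enyi entropies of order greater than one in this range, one leaves the sum uncentered. Suppose that the $d_i$ are not all equal, and put
\[
R=\sqrt n\sum_{i=1}^nd_iX_i,\qquad T=\sum_{i=1}^nX_i,\qquad m=\frac1{\sqrt n}\sum_{i=1}^nd_i<1.
\]
If $d_j$ is the largest weight, then $X_j\leq R\leq\sqrt n\,T$, so $\ln R$ is integrable. By symmetry $\E[X_i/T]=1/n$, whence $\E\ln R-\E\ln T\leq\E[R/T]-1=m-1<0$. Since also $\E R=mk<k$, Lemma \ref{lem:gibbs} gives
\[
h(R)\leq\ln\Gamma(k)+mk+(1-k)\E\ln R<\ln\Gamma(k)+k+(1-k)\E\ln T=h(T).
\]

\end{document}
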